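\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\var}[3]{\|#1\|_{#2\text{-}\mathrm{var},#3}}

\begin{document}
\title{Rough differential equations with path-dependent\\ bounded variation terms:
arbitrary roughness\\ and sharp conditions for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
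\maketitle

\begin{abstract}
We study the equation $dZ=\sigma(Z,A(Z))\,d\X$, where $A$ is a continuous adapted
functional whose values are paths of bounded variation. Aida proved existence and an a priori
estimate for $p$-rough paths with $2\le p<3$, under a local bound on the variation of $A$.
We prove local existence for every $p>1$, with no bound on $A$, under a Dini condition on
$\sigma$ at the critical exponents. We also give an integral test for global existence and an
a priori estimate with explicit exponents. The Dini condition, the test and the exponents are
shown to be sharp. As an application, we solve multidimensional reflected rough differential
equations for every $p$. Finally, we show that an adapted measurable solution mapping need not exist.
\end{abstract}

\medskip

{\it Keywords:}\, path-dependent rough differential equation, branched rough path,
Skorohod equation, Dini condition, explosion, adapted solution

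{\it MSC2020 subject classifications:}\, 60L20, 60H10, 34K05

\section{Introduction}

Equations with reflection, and equations involving the running maximum of the solution,
can be brought to the form
\begin{align}
Z_t=\xi+\int_0^t\sigma(Z_s,A(Z)_s)\,d\X_s,\label{rde}
\end{align}
where $A(Z)$ is a continuous bounded variation path determined by the past of $Z$.
Aida \cite[Theorem 2.7]{aida} studied this rough differential equation (RDE) for a $p$-rough
path $\X$ with $2\le p<3$, and proved existence and a polynomial a priori estimate.
He assumed that $\sigma\in\Lip^{\gamma-1}$ with $\gamma>p$, that $A$ is adapted and continuous,
and that the variation of $A(x)$ on each interval is bounded in terms of the increments of $x$
on the same interval. We remove the restriction on $p$ and, for local existence, the last
assumption. We also determine how smooth $\sigma$ must be, how fast the variation of $A$ may
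grow before solutions explode, and what the exponents in the a priori estimate are.

The earlier existence theorems of this kind that we know are confined to $p<3$.
For reflected RDEs, see \cite{aida-rrde,dght,alp}; uniqueness fails for them in dimension two
\cite{gassiat}. Ananova \cite{ananova} treated coefficients which are differentiable in the
sense of Dupire, and Gao and Li \cite{gao-li} recently extended her theorem to all $2\le p<3$.
Kwossek, Neuenkirch and Pr\"omel \cite{knp} impose conditions on spaces of controlled paths.
These three papers concern classes of coefficients different from ours.
When $A\equiv0$, existence for $\sigma\in\Lip^{\gamma-1}$ is due to Davie \cite{davie} for $p<3$,
and to Friz and Victoir \cite{fv} for weakly geometric rough paths of any order.
For recent a priori bounds and non-explosion criteria for branched RDEs without path
dependence, see \cite{abz,ying}.

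The paper is arranged as follows.
In Section 2, we define solutions and state the main result, Theorem~\ref{main}.
It allows $A(x)$ to have finite $q$-variation and to take values in a normed space.
Corollary~\ref{cor} specializes it to the setting of \cite{aida}.

Section 3 contains the proof. In place of the fixed point argument of \cite{aida}, we use an
Euler scheme and Davie's bisection argument \cite{davie}. Without a bound on $A$, the variation
of $A$ along the approximations is not under control. The new step is to feed the scheme with a
sampled version of $A(Z)$, whose precision is lowered whenever too many oscillations have been
seen. The sampled paths always obey a uniform bound, and on a short time interval they turn out to
converge to the true value of $A$ at the limit path.

In Section 4, we answer in the negative the question, raised in \cite[Remark 4.5]{aida},
whether a solution can be selected in an adapted and measurable way.

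In Section 5, we apply the main theorem to reflected RDEs and to monotone functionals, such as
the $L^a$-norm of the past.

In Section 6, we prove the sharpness statements.

\section{Preliminaries and main theorem}

Fix $T>0$, $p>1$ and $q\ge1$, and put $\beta=1/p$, $p'=p/(p-1)$, $N=\lfloor p\rfloor$.
A control function is a continuous function $w(s,t)\ge0$ $(0\le s\le t\le T)$ with
$w(s,u)+w(u,t)\le w(s,t)$. We write $x_{s,t}=x_t-x_s$. If $x$ is continuous and has finite
$p$-variation, then $\var{x}{p}{[s,t]}^p$ is a control function \cite[Chapter 5]{fv}.

Let $\nu(w;[s,t])$ be the least number of intervals in a partition of $[s,t]$ such that $w\le1$ on
each of them. Counting functions of this type were introduced in rough path theory by Cass, Litterer
and Lyons \cite{cll}. For $w(s,t)=\var{x}{p}{[s,t]}^p$ we write $\nu_p(x;[s,t])$, and we define
$\nu_q$ in the same way. By superadditivity and the triangle inequality,
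\begin{align}
\nu(w;[s,t])\le1+w(s,t),\qquad \var{x}{p}{[s,t]}\le\nu_p(x;[s,t]).\label{nu}
\end{align}

We recall branched rough paths \cite{gubinelli}. Let $\cT$ be the set of rooted trees $\tau$ with
$|\tau|\le N$ vertices, labelled by $\{1,\dots,d\}$. Let $[\tau_1,\dots,\tau_k]_i$ be the tree
obtained by joining $\tau_1,\dots,\tau_k$ to a root labelled $i$. For $a,b:\cT\to\RR$, set
\[
(a\star b)(\tau)=a(\tau)+\sum_\theta b(\theta)\prod_{\tau'}a(\tau').
\]
Here $\theta$ runs over the connected sets of vertices of $\tau$ which contain the root, and
$\tau'$ runs over the components of $\tau\setminus\theta$.

\begin{defin}
A branched $p$-rough path controlled by the control function $\omega$ is a family
$\X_{s,t}:\cT\to\RR$ such that, for $s\le u\le t$ and $\tau\in\cT$,
\[
\X_{s,t}=\X_{s,u}\star\X_{u,t},\qquad|\X_{s,t}(\tau)|\le\omega(s,t)^{\beta|\tau|}.
\]
Its values on the trees with one vertex form the first level $X_{s,t}\in\RR^d$.
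\end{defin}

Note that the size of $\X$ is absorbed into $\omega$. For $2\le p<3$, this is the usual notion of a
not necessarily geometric rough path $(X,\mathbb X)$. For any $p$, a weakly geometric rough path
defines a branched one \cite{hk}. A $\beta$-H\"older path in $\RR$ has the canonical lift
$\X_{s,t}(\tau)=X_{s,t}^{|\tau|}/\tau!$, where $\tau!\ge1$ is the tree factorial.

For vector fields $f=(f_1,\dots,f_d)$ on $\RR^n$, define $f_\tau=f_i$ if $\tau$ is a single
vertex labelled $i$, and $f_\tau=D^kf_i(f_{\tau_1},\dots,f_{\tau_k})$ if
$\tau=[\tau_1,\dots,\tau_k]_i$. Thus $f_\tau$ is a polynomial in the derivatives of $f$ of order at
most $|\tau|-1$. With $\mathrm{sym}(\tau)$ the number of automorphisms of the labelled rooted tree $\tau$, let
\[
B(a,f)(z)=\sum_{\tau\in\cT}\frac{a(\tau)}{\mathrm{sym}(\tau)}f_\tau(z).
\]
We use Butcher's composition theorem in the following form; see \cite[Theorem III.1.10]{hlw}, and
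\cite{ams} for labelled trees. Give $a(\tau)$ and $b(\tau)$ the degree $|\tau|$. If $f$ is polynomial, then
\begin{align}
B(a,f)(z)+B(b,f)\bigl(z+B(a,f)(z)\bigr)-B(a\star b,f)(z)\label{butcher}
\end{align}
is a polynomial in the $a(\tau)$ and $b(\tau)$ with no monomial of degree at most $N$.

By a modulus we mean a continuous, concave, nondecreasing function $\mu\not\equiv0$ on
$[0,\infty)$ with $\mu(0)=0$. Then $\mu(r)/r$ is nonincreasing. We call $\mu$ a Dini modulus if
\[
\mu^*(r):=\int_0^r\frac{\mu(u)}{u}\,du<\infty\qquad(r>0).
\]
Let $E$ be a normed space. Below, $D$ denotes differentiation in the variable $z\in\RR^n$.

\begin{defin}\label{class}
We say that $\sigma:\RR^n\times E\to\mathcal L(\RR^d,\RR^n)$ belongs to $\Lip_q^{p-1,\mu}$ if it is
$N-1$ times differentiable in $z$, and there is $K$ such that for $0\le k\le N-1$ and $0<r\le1$:
\begin{enumerate}
\item[(a)] $|D^k\sigma(z,\eta)|\le K$;
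\item[(b)] $|D^{N-1}\sigma(z,\eta)-D^{N-1}\sigma(z',\eta)|\le Kr^{p-N}\mu(r)$ if $|z-z'|\le r$;
\item[(c)] $|D^k\sigma(z,\eta)-D^k\sigma(z,\eta')|\le Kr^{p-1-k}\mu(r)$ if $|\eta-\eta'|\le r^{p/q}$.
\end{enumerate}
\end{defin}

Up to the factor $\mu$, this asks for $p-1$ derivatives in $z$ and for the H\"older exponent
$q/p'$ in $\eta$. The case of interest is $q<p'$, since otherwise $\sigma$ does not depend on $\eta$.

Fix $\xi\in\RR^n$. Let $\C^\beta_\xi$ be the set of paths $x:[0,T]\to\RR^n$ with $x_0=\xi$ and
\[
\|x\|_\beta:=\inf\{C\mid|x_{s,t}|\le C\omega(s,t)^\beta\text{ for all }s\le t\}<\infty.
\]
A path on $[0,S]$ is regarded as constant after time $S$.

\begin{assumption}\label{ass}
The mapping $A:\C^\beta_\xi\to C([0,T],E)$ has the following properties.
\begin{enumerate}
\item[(1)] (Adaptedness) If $x=y$ on $[0,t]$, then $A(x)=A(y)$ on $[0,t]$.
\item[(2)] (Continuity) If $x^m\to x$ uniformly and $\sup_m\|x^m\|_\beta<\infty$, then
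$A(x^m)\to A(x)$ uniformly.
\item[(3)] For each $x$, the path $A(x)$ has finite $q$-variation.
\end{enumerate}
\end{assumption}

We stress that (3) contains no estimate. In particular, $\var{A(x)}{q}{[0,T]}$ need not be
bounded on bounded sets. Put
\[
\Xi_{s,t}(z,\eta)=B\bigl(\X_{s,t},\sigma(\cdot,\eta)\bigr)(z).
\]

\begin{defin}\label{solution}
A path $Z\in\C^\beta_\xi$ is a solution of (\ref{rde}) on $[0,S]$ if
\[
\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}|R_{u,v}|=0,\qquad R_{u,v}=Z_{u,v}-\Xi_{u,v}(Z_u,A(Z)_u),
\]
where $\cP$ runs over the partitions of $[0,S]$. A solution on $[0,\zeta)$ is a path which is a
solution on $[0,S]$ for every $S<\zeta$. A solution is maximal if it has no proper extension, and
global if it is defined on $[0,T]$.
\end{defin}

This is a form of Davie's definition \cite{davie}. It implies that $Z_{s,t}$ is the limit of the
compensated Riemann sums $\sum\Xi_{u,v}(Z_u,A(Z)_u)$ over partitions of $[s,t]$. If $X$ is Lipschitz and canonically lifted,
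it is equivalent to the ordinary integral equation.

\begin{thm}\label{main}
Let $p>1$, and let $\X$ be a branched $p$-rough path controlled by $\omega$. Let
$\sigma\in\Lip_q^{p-1,\mu}$ for a Dini modulus $\mu$, and let $A$ satisfy Assumption~$\ref{ass}$.
\begin{enumerate}
\item[$(1)$] Maximal solutions of $(\ref{rde})$ exist, and every solution extends to one. A maximal
solution $Z$ is either global, or is defined on $[0,\zeta)$ with $0<\zeta\le T$ and
\[
\lim_{t\uparrow\zeta}\var{A(Z)}{q}{[0,t]}=\infty.
\]
\item[$(2)$] Let $G$ be a nondecreasing function on $[1,\infty)$ with $G(r)\ge r$, and suppose that
\begin{align}
\nu_q(A(x);[0,t])\le G\bigl(\nu_p(x;[0,t])\bigr)\qquad\text{for all }x\text{ and }t.\label{growth}
\end{align}
Then every solution on $[0,S]$ satisfies
\begin{align}
\int_1^{\nu_p(Z;[0,S])}\Bigl(\frac{r}{G(r)}\Bigr)^{p-1}dr\le1+C\omega(0,S).\label{osgood-estimate}
\end{align}
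All maximal solutions are global if
\begin{align}
\int_1^\infty\Bigl(\frac{r}{G(r)}\Bigr)^{p-1}dr=\infty.\label{osgood}
\end{align}
\item[$(3)$] Suppose that $\var{A(x)}{q}{[s,t]}\le M$ whenever $\var{x}{p}{[s,t]}\le1$. Then all
maximal solutions are global, and for $s\le t$ they satisfy
\begin{align}
\var{Z}{p}{[s,t]}&\le C\bigl(\omega(s,t)^\beta+\omega(s,t)\bigr),\label{apriori1}\\
\var{Z}{p}{[s,t]}+\var{A(Z)}{q}{[s,t]}&\le C\nu(\omega;[s,t]).\label{apriori2}
\end{align}
\end{enumerate}
The constants $C$ depend only on $p,n,d,K,\mu$, and in $(3)$ also on $M$ and $q$.
\end{thm}

As in \cite{aida}, for $l\in\{0,1,\dots\}$ and $0<\theta\le1$, the class $\Lip^{l+\theta}$ consists of the functions with bounded derivatives of
order $0,\dots,l$ whose $l$-th derivative is $\theta$-H\"older continuous.

\begin{cor}\label{cor}
Let $\gamma>p>1$, $E=\RR^m$ and $\sigma\in\Lip^{\gamma-1}(\RR^n\times\RR^m,\mathcal L(\RR^d,\RR^n))$.
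Suppose that $A$ satisfies Assumption~$\ref{ass}$ $(1)$, $(2)$ and
\begin{align}
\var{A(x)}{1}{[s,t]}\le M\var{x}{p}{[s,t]}\qquad\text{whenever }\var{x}{p}{[s,t]}\le1.\label{local}
\end{align}
Then global solutions exist, and all of them satisfy
\begin{align}
\var{Z}{p}{[s,t]}+\var{A(Z)}{1}{[s,t]}&\le C\bigl(\omega(s,t)^\beta+\omega(s,t)\bigr),\label{cor1}\\
|Z_{s,t}-\sigma(Z_s,A(Z)_s)X_{s,t}|&\le C\bigl(\omega(s,t)^{2\beta}+\omega(s,t)\bigr)
\quad\text{if }p\ge2,\label{cor2}
\end{align}
where $C$ depends only on $p,\gamma,\sigma$ and $M$.
\end{cor}

\begin{rem}\label{remarks}
(1) Corollary~\ref{cor} contains \cite[Theorem 2.7]{aida}. There, $A$ is continuous for an
$\omega$-H\"older norm of exponent $\beta_0<\beta$, which gives Assumption~\ref{ass} (2) by
interpolation. Condition (3) of \cite[Assumption 2.2]{aida} gives (\ref{local}) with $M=F(1)$,
where $F$ is the function in that condition. A solution in the sense of \cite{aida} is a solution
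in our sense by \cite[Remark 2.8 (4)]{aida}. Conversely, (\ref{cor1}) and (\ref{cor2}) show that
our solutions are controlled paths with $Z'=\sigma(Z,A(Z))$, and they solve the equation of
\cite{aida} by \cite[Remark 2.8 (2)]{aida}.

To compare the estimates, let $\omega_0$ be the control function of \cite{aida}, and take all
H\"older norms with respect to it. Let $\lambda=\|X\|_\beta+\|\mathbb X\|_{2\beta}^{1/2}$ and
$\omega=\lambda^p\omega_0$. In the notation of \cite{aida}, we obtain
\begin{align*}
\|Z\|_\beta+\|Z'\|_\beta+\|A(Z)\|_{1\text{-}\mathrm{var},\beta}
&\le C\lambda\bigl(1+\lambda^p\omega_0(0,T)\bigr)^{1-\beta},\\
\|R^Z\|_{2\beta}&\le C\lambda^2\bigl(1+\lambda^p\omega_0(0,T)\bigr)^{1-2\beta}.
\end{align*}
The exponents are unspecified in \cite{aida}. The ones above cannot be lowered
(Subsection~\ref{sharp-apriori}).

\noindent
(2) Let $p<\gamma\le N+1$ and $\mu(r)=r^{\gamma-p}$. Then
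$\Lip^{\gamma-1}\subset\Lip_q^{p-1,\mu}$ for $1\le q\le\min\{p,p/(\gamma-1)\}$, and in particular for $q=1$. Indeed, in (c) we
then have $|\eta-\eta'|\le\min\{r,r^{\gamma-1}\}$. It remains to use the Lipschitz continuity of
$D^k\sigma$ for $k\le N-2$ and the H\"older continuity of $D^{N-1}\sigma$.

\noindent
(3) By (\ref{nu}), conditions (\ref{growth}) and (\ref{osgood}) hold if
$\var{A(x)}{q}{[0,t]}^q\le C(1+\var{x}{p}{[0,t]})^{p'}$. No bound on subintervals is needed.
\end{rem}

\section{Proof of Theorem~\ref{main}}

Adding $r^{N+1-p}$ to $\mu(r)$ if necessary, we assume throughout this section that
\begin{align}
\mu(r)\ge r^{N+1-p}\ge r\qquad(0\le r\le1).\label{mu}
\end{align}
For $0<\rho\le1$, we say that $\eta,\eta'\in E$ are $(\rho,\mu)$-close if
\[
\sup_z|D^k\sigma(z,\eta)-D^k\sigma(z,\eta')|\le K\rho^{p-1-k}\mu(\rho)\qquad(0\le k\le N-1).
\]
The next two lemmas use only (a), (b) and (\ref{mu}). Hence they remain true when $\mu$ is
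replaced by a larger Dini modulus.

\begin{lem}\label{three}
Let $s\le u\le t$, $0<\rho\le1$ and $\omega(s,t)\le\rho^p$. Let $\eta,\eta'$ be $(\rho,\mu)$-close.
For $z,z'\in\RR^n$, put $R=z'-z-\Xi_{s,u}(z,\eta)$. Then
\[
|\Xi_{s,u}(z,\eta)+\Xi_{u,t}(z',\eta')-\Xi_{s,t}(z,\eta)|
\le C_0\,\mu(\rho)\bigl(\omega(s,t)^\beta\rho^{p-1}+|R|\bigr).
\]
\end{lem}

\begin{proof}
Write $\omega=\omega(s,t)$ and $\hat z=z+\Xi_{s,u}(z,\eta)$, so that $|\hat z-z|\le C\rho$. Let $P$
be the Taylor polynomial of $\sigma(\cdot,\eta)$ at $z$ of degree $N-1$. Then
$P_\tau(z)=\sigma_\tau(z,\eta)$ for all $\tau\in\cT$. Apply (\ref{butcher}) with $f=P$,
$a=\X_{s,u}$ and $b=\X_{u,t}$. The coefficients of that polynomial are bounded by (a), so
\begin{align}
|\Xi_{s,u}(z,\eta)+B(\X_{u,t},P)(\hat z)-\Xi_{s,t}(z,\eta)|
\le C\omega^{\beta(N+1)}\le C\omega^\beta\rho^{p-1}\mu(\rho).\label{poly}
\end{align}
The last inequality follows from (\ref{mu}).

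It remains to compare $B(\X_{u,t},P)(\hat z)$ with $\Xi_{u,t}(z',\eta')$. Cutting a segment into
pieces of length at most $\rho$, we get from (b) that
\begin{align}
|D^{N-1}\sigma(y,\eta)-D^{N-1}\sigma(y',\eta)|
\le K\bigl(1+|y-y'|/\rho\bigr)\rho^{p-N}\mu(\rho).\label{segment}
\end{align}
Taylor's formula now gives
$|D^k\sigma(\hat z,\eta)-D^kP(\hat z)|\le C\rho^{p-1-k}\mu(\rho)$ for $0\le k\le N-1$.
Replacing $\hat z$ by $z'=\hat z+R$ changes $D^k\sigma$ by at most $C|R|$ if $k\le N-2$, and
(\ref{segment}) bounds the change if $k=N-1$. Replacing $\eta$ by $\eta'$ changes it by at most
$K\rho^{p-1-k}\mu(\rho)$. Since $\rho\le\mu(\rho)$, we obtain
\[
\rho^{k+1}|D^k\sigma(z',\eta')-D^kP(\hat z)|\le C\mu(\rho)(\rho^p+|R|)\qquad(0\le k\le N-1).
\]
All these derivatives are bounded, and only those with $k+1\le|\tau|$ enter $\sigma_\tau$ and
$P_\tau$. Hence
\[
\rho^{|\tau|}|\sigma_\tau(z',\eta')-P_\tau(\hat z)|\le C\mu(\rho)(\rho^p+|R|).
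\]
Finally, $|\X_{u,t}(\tau)|\le(\omega^\beta/\rho)\rho^{|\tau|}$ and $\omega^\beta/\rho\le1$.
Summing over $\tau$ and adding (\ref{poly}), we get the assertion.
\end{proof}

The following is a version of Davie's lemma with a Dini modulus and two controls. It is important
that the bound keeps the factor $\omega(s,t)^\beta$.

\begin{lem}\label{davie}
Let $\mathcal D\subset[0,T]$ be finite, and let $z_t\in\RR^n$ and $\eta_t\in E$ be given for
$t\in\mathcal D$. Let $w$ be a superadditive function of $s\le t$ in $\mathcal D$ with
$\omega\le w\le1$. Assume that $\eta_s,\eta_t$ are $(\rho,\mu)$-close whenever $0<\rho\le 1$ and
$w(s,t)\le\rho^p$. Put $R_{s,t}=z_{s,t}-\Xi_{s,t}(z_s,\eta_s)$, and let $e(s,t)$ be the sum of
$|R_{u,v}|$ over consecutive points $u<v$ of $\mathcal D\cap[s,t]$. Then
\[
|R_{s,t}|\le C\mu^*\bigl(w(s,t)^\beta\bigr)\,\omega(s,t)^\beta w(s,t)^{1-\beta}+Ce(s,t).
\]
\end{lem}

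\begin{proof}
The function $b=\omega^\beta w^{1-\beta}$ is superadditive by H\"older's inequality. Let
$C_1=2C_0/(1-2^{-\beta})$. It suffices to prove
\begin{align}
|R_{s,t}|+b(s,t)\le\exp\bigl\{C_1\mu^*(w(s,t)^\beta)\bigr\}\bigl(b(s,t)+e(s,t)\bigr).\label{induction}
\end{align}
We use induction on the number of points of $\mathcal D\cap[s,t]$. If $w(s,t)=0$, in particular if
$s=t$, then $\Xi$ vanishes on $[s,t]$ and (\ref{induction}) is clear.

Let $\rho=w(s,t)^\beta>0$. Let $u$ be the last point of $\mathcal D\cap[s,t)$ with
$w(s,u)\le\rho^p/2$, and let $v$ be the next point of $\mathcal D$. Then $w(s,v)>\rho^p/2$, and so
$w(v,t)\le\rho^p/2$. We have
\[
R_{s,t}-R_{s,u}-R_{u,t}=\Xi_{s,u}(z_s,\eta_s)+\Xi_{u,t}(z_u,\eta_u)-\Xi_{s,t}(z_s,\eta_s),
\]
and likewise for the triple $(u,v,t)$. Applying Lemma~\ref{three} to both triples with this $\rho$,
we get
\begin{align*}
|R_{s,t}|+b(s,t)&\le(1+C_0\mu(\rho))\bigl(|R_{s,u}|+|R_{u,t}|+b(s,t)\bigr)\\
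&\le(1+C_0\mu(\rho))^2\bigl(|R_{s,u}|+|R_{u,v}|+|R_{v,t}|+b(s,t)\bigr).
\end{align*}
Put $H=\exp\{C_1\mu^*(2^{-\beta}\rho)\}$. By the induction hypothesis,
$|R_{s,u}|\le(H-1)b(s,u)+He(s,u)$, and the same holds on $[v,t]$. Also $|R_{u,v}|=e(u,v)$.
Therefore
\[
|R_{s,t}|+b(s,t)\le e^{2C_0\mu(\rho)}H\bigl(b(s,t)+e(s,t)\bigr).
\]
Since $\mu(r)/r$ is nonincreasing,
$\mu^*(\rho)-\mu^*(2^{-\beta}\rho)\ge(1-2^{-\beta})\mu(\rho)$. This gives (\ref{induction}).
\end{proof}

\begin{lem}\label{solution-estimate}
Let $Z$ be a solution on $[0,S]$, let $\Psi=A(Z)$, and put
$w(s,t)=\omega(s,t)+\var{\Psi}{q}{[s,t]}^q$. Let $0\le s<t\le S$.
\begin{enumerate}
\item[$(1)$] If $w(s,t)\le1$, then
$|R_{s,t}|\le C\mu^*(w(s,t)^\beta)\,\omega(s,t)^\beta w(s,t)^{1-\beta}$.
\item[$(2)$] For every partition $s=s_0<\dots<s_m=t$,
\[
\sum_{l=1}^m\var{Z}{p}{[s_{l-1},s_l]}
\le C\omega(s,t)^\beta\bigl(m+\nu_q(\Psi;[s,t])+\omega(s,t)\bigr)^{1-\beta}.
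\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{davie} to $(Z,\Psi)$ on a partition of $[s,t]$. The closeness hypothesis holds
by (c). By Definition~\ref{solution}, $e(s,t)\to0$ as the mesh tends to $0$.

\noindent
(2) By (1), $\var{Z}{p}{[u,v]}\le C\omega(u,v)^\beta$ whenever $w(u,v)\le1$. Superimpose the given
partition and two partitions realizing $\nu_q(\Psi;[s,t])$ and $\nu(\omega;[s,t])$. On each resulting
interval $w\le2$, so it can be cut into at most two intervals with $w\le1$. This leaves at most
$2(m+\nu_q(\Psi;[s,t])+\omega(s,t))$ intervals. Sum the bound over them and use H\"older's
inequality.
\end{proof}

We turn to existence. We first show that a Dini condition always leaves some room. The
$q$-variation may be replaced by a slightly weaker variation, at the price of a larger Dini modulus.

\begin{lem}\label{room}
There are a Dini modulus $\tmu\ge\mu$ and numbers $\infty=\ep_0>\ep_1>\ep_2>\cdots\to0$ with the
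following property. Define a nondecreasing function $\varphi$ by $\varphi(0)=0$ and
\[
\varphi(h)=2^{-j}h^q\qquad(\ep_{j+1}<h\le\ep_j,\ j\ge0).
\]
If $0<\rho\le1$ and $\varphi(|\eta-\eta'|)\le\rho^p$, then $\eta,\eta'$ are $(\rho,\tmu)$-close.
\end{lem}

\begin{proof}
By dominated convergence, we can choose $1>a_1>a_2>\cdots\to0$ such that $\mu(a_j)\le4^{-j}$ and
$\int_0^1\min\{\mu(u),\mu(a_j)\}u^{-1}du\le4^{-j}$. Then
\[
\tmu(r)=\mu(r)+\sum_{j\ge1}2^j\min\{\mu(r),\mu(a_j)\}
\]
is a Dini modulus. Put $\ep_j=a_j^{p/q}$ for $j\ge1$. Let $h=|\eta-\eta'|\in(\ep_{j+1},\ep_j]$ and $r=h^{q/p}$.
Then $r\le1$, $\tmu(r)\ge2^j\mu(r)$ and $\rho\ge2^{-j\beta}r$. By concavity,
$\tmu(\rho)\ge2^{-j\beta}\tmu(r)$. Hence
\[
\rho^{p-1-k}\tmu(\rho)\ge2^{-j\beta(p-k)}r^{p-1-k}\tmu(r)\ge r^{p-1-k}\mu(r),
\]
and the assertion follows from (c).
\end{proof}

We now describe the sampling rule. Sampling a path whenever it has moved by a given amount is
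classical (see, {\it e.g.}, \cite{karandikar}), and the quantities $V_j$ below are akin to the
truncated variation \cite{lochowski}. Here the amount is chosen according to the past.

Let $\psi_0,\psi_1,\dots$ be a finite sequence in $E$. By a family we mean a finite set of pairs of
indices $u<v$ such that the intervals $[u,v]$ have disjoint interiors. For $j\ge1$, let $V_j(i)$ be the
maximum of $\sum|\psi_{u,v}|^q$ over the families in $[0,i]$ all of whose pairs satisfy
$|\psi_{u,v}|>\ep_j$. It is nondecreasing in $i$ and in $j$. Let
\[
\delta_i=\inf\{\ep_j\mid j\ge1,\ V_j(i)\le1/4\},\qquad\inf\emptyset=\infty.
\]
Thus $\delta_i\in\{0,\ep_0,\ep_1,\dots\}$, and for $j\ge1$ we have $\delta_i\le\ep_j$ if and only if
$V_j(i)\le1/4$. Define
\begin{align}
\eta_0=\psi_0,\qquad
\eta_i=\begin{cases}\psi_i&\text{if }|\psi_i-\eta_{i-1}|>\delta_i,\\
\eta_{i-1}&\text{otherwise.}\end{cases}\label{rule}
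\end{align}
Then $\eta_i$ depends only on $\psi_0,\dots,\psi_i$, and $|\eta_i-\psi_i|\le\delta_i$.

\begin{lem}\label{sampling}
For every sequence $\psi$ and every family, $\sum\varphi(|\eta_{u,v}|)\le1/2$.
\end{lem}

\begin{proof}
Call $i$ an update if $i=0$ or the first case of (\ref{rule}) occurs. Move each endpoint of the
family to the last update not exceeding it, and discard the pairs which collapse. This does not change
the sum. Now $\eta=\psi$ at all endpoints.

If a pair has $|\psi_{u,v}|\le\delta_v$, replace $u$ by the update $u'\ge u$ which immediately
precedes $v$. Then $|\psi_{u',v}|=|\psi_v-\eta_{v-1}|>\delta_v$, so the sum does not decrease. We may
therefore assume that $|\psi_{u,v}|>\delta_v$ for every pair.

Fix $j\ge0$, and consider the pairs with $\ep_{j+1}<|\psi_{u,v}|\le\ep_j$. For these,
$\delta_v<\ep_j$. Hence $\delta_v\le\ep_{j+1}$, that is, $V_{j+1}(v)\le1/4$. Applying this to the last
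of these pairs, we see that together they contribute at most $2^{-j}/4$. Summing over $j$ gives the
result.
\end{proof}

\begin{lem}\label{extension}
Let $0\le S<T$. Every solution on $[0,S]$ extends to a solution on $[0,S']$ for some $S'>S$.
Here, for $S=0$, the solution is the point $\xi$.
\end{lem}

\begin{proof}
Let $Z$ be the given solution. Choose $T'\in(S,T]$ with $\omega(S,T')\le1/2$. For $m\ge1$, let
$t_i=S+i2^{-m}(T'-S)$, $0\le i\le2^m$. We call these points dyadic. Define $Z^m=Z$ on $[0,S]$ and
\[
Z^m_t=Z^m_{t_i}+\Xi_{t_i,t}(Z^m_{t_i},\eta^m_{t_i})\qquad(t_i\le t\le t_{i+1}).
\]
Here $\eta^m_{t_i}$ is the point $\eta_i$ obtained by (\ref{rule}) from $\psi_i=A(Z^m)_{t_i}$.

For $t_i\le s\le t\le t_{i+1}$, each term of $\X_{t_i,t}(\tau)-\X_{t_i,s}(\tau)$ in the product
$\X_{t_i,s}\star\X_{s,t}$ has a factor $\X_{s,t}(\theta)$. Hence
\begin{align}
|Z^m_{s,t}|\le C\omega(s,t)^\beta.\label{uniform}
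\end{align}
In particular, $Z^m$ stopped at $t_i$ belongs to $\C^\beta_\xi$. By adaptedness it determines
$\psi_0,\dots,\psi_i$, so the scheme is well defined.

For grid points $s\le t$, let $w^m(s,t)$ be $\omega(s,t)$ plus the maximum of
$\sum\varphi(|\eta^m_{u,v}|)$ over the families of grid points in $[s,t]$. This function is
superadditive, and $w^m\le1$ by Lemma~\ref{sampling}. By Lemma~\ref{room}, we can apply
Lemma~\ref{davie} with the modulus $\tmu$ and with $e=0$. For
$R^m_{s,t}=Z^m_{s,t}-\Xi_{s,t}(Z^m_s,\eta^m_s)$, it gives
\begin{align}
|R^m_{s,t}|\le C\tmu^*\bigl(w^m(s,t)^\beta\bigr)\,\omega(s,t)^\beta w^m(s,t)^{1-\beta}.\label{Rm}
\end{align}
Thus (\ref{uniform}) holds for all grid points, and hence for all $S\le s\le t\le T'$, with $C$
independent of $m$. So $\sup_m\|Z^m\|_\beta<\infty$. Along a subsequence, $Z^m$ converges uniformly to
a path in $\C^\beta_\xi$ which extends $Z$. We denote it by $Z$ again. By
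Assumption~\ref{ass} (2), $A(Z^m)\to\Psi:=A(Z)$ uniformly.

We now use Assumption~\ref{ass} (3), for this one path only. Choose a dyadic point $S'>S$ with
$\var{\Psi}{q}{[S,S']}^q\le2^{-q}/4$. Fix $j\ge1$, and let $m$ be so large that
$\|A(Z^m)-\Psi\|_\infty\le\ep_j/4$. Then any increment of $A(Z^m)$ whose norm exceeds $\ep_j$ is at most
twice as large as the corresponding increment of $\Psi$. For $t_i\le S'$ it follows that
$V_j(i)\le1/4$, and so $\delta_i\le\ep_j$. Since $j$ is arbitrary,
\[
\max_{t_i\le S'}|\eta^m_{t_i}-\Psi_{t_i}|\to0.
\]
As $\Xi_{u,v}$ is continuous in $(z,\eta)$, we get $R^m_{u,v}\to R_{u,v}$ for all dyadic $u\le v$ in
$[S,S']$.

Let $\cP$ be a partition of $[S,S']$ by dyadic points, and let $0<\kappa<1$. At most $1/\kappa$ of its
intervals have $w^m>\kappa$. On the other intervals, (\ref{Rm}) is bounded by
$C\tmu^*(\kappa^\beta)w^m$. Summing and letting $m\to\infty$, we obtain
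\[
\sum_{[u,v]\in\cP}|R_{u,v}|\le C\tmu^*(\kappa^\beta)+C\kappa^{-1}\max_{[u,v]\in\cP}\omega(u,v)^\beta.
\]
By continuity, this holds for all partitions of $[S,S']$. Let $|\cP|\to0$ and then $\kappa\to0$. The
sum tends to $0$. In a partition of $[0,S']$, at most one interval has $S$ in its interior, and
$R_{u,v}\to0$ as $v-u\to0$. Hence $Z$ is a solution on $[0,S']$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
(1) By Zorn's lemma, every solution, including the trivial one on $[0,0]$, has a maximal extension
$Z$. If its domain is closed, then it is $[0,T]$ by Lemma~\ref{extension}. Suppose that the domain is
$[0,\zeta)$ and that $\var{A(Z)}{q}{[0,t]}$ stays bounded. By Lemma~\ref{solution-estimate} (2) with
$m=1$, the H\"older norm of $Z$ on $[0,\zeta)$ is finite. So $Z$ extends to $[0,\zeta]$ as an element of
$\C^\beta_\xi$. The function $w$ of Lemma~\ref{solution-estimate} is then a control function on
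$[0,\zeta]$, and the estimate in part (1) of that lemma extends to $t=\zeta$ by continuity. For fine partitions,
\[
\sum_\cP|R_{u,v}|\le Cw(0,\zeta)\max_\cP\mu^*(w(u,v)^\beta)\to0.
\]
Thus $Z$ is a solution on $[0,\zeta]$, which contradicts maximality.

\noindent
(2) Put $\nu=\nu_p(Z;[0,S])$. The integrand in (\ref{osgood-estimate}) is at most $1$, so we may
assume that $2^J<\nu\le2^{J+1}$ with $J\ge1$. There are times $0=s_0<s_1<\dots<s_{2^J}<S$ with
$\var{Z}{p}{[s_{l-1},s_l]}=1$. For $0\le j<J$, let $I_j=[s_{2^j},s_{2^{j+1}}]$, let $\omega_j$ be the
value of $\omega$ on $I_j$, and let $G_j=G(2^{j+1})$. By (\ref{growth}), $\nu_q(A(Z);I_j)\le G_j$.
Since $2^j\le G_j$, Lemma~\ref{solution-estimate} (2) with $m=2^j$ gives
\[
2^j\le C\omega_j^\beta(G_j+\omega_j)^{1-\beta}.
\]
If $\omega_j\le G_j$, this yields $2^{jp}G_j^{1-p}\le C\omega_j$. If $\omega_j>G_j$, the same bound
holds because $2^{jp}G_j^{1-p}\le G_j$. Hence
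\[
\int_{2^{j+1}}^{2^{j+2}}\Bigl(\frac r{G(r)}\Bigr)^{p-1}dr\le C2^{jp}G_j^{1-p}\le C\omega_j.
\]
Summing over $j$, we obtain (\ref{osgood-estimate}). Under (\ref{osgood}), it bounds $\nu_p(Z;[0,S])$
uniformly in $S$. Then $\var{A(Z)}{q}{[0,S]}$ is bounded by (\ref{growth}) and (\ref{nu}), and (1) shows
that maximal solutions are global.

\noindent
(3) By (\ref{nu}), $\nu_q(A(x);I)\le(1+M^q)\nu_p(x;I)$ for every interval $I$. So (2) applies with a
linear function $G$, and maximal solutions are global. If $\omega(s,u)\le1$ and
$\var{Z}{p}{[s,u]}\le1$, then Lemma~\ref{solution-estimate} (2) gives
$\var{Z}{p}{[s,u]}\le C_2\omega(s,u)^\beta$, where $C_2$ depends also on $M$ and $q$. Choose
$0<\delta\le1$ with $C_2\delta^\beta\le1/2$. The function $u\mapsto\var{Z}{p}{[s,u]}$ is continuous and vanishes at $s$.
Therefore
\begin{align}
\var{Z}{p}{[s,t]}\le C_2\omega(s,t)^\beta\le1/2\qquad\text{if }\omega(s,t)\le\delta.\label{small}
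\end{align}
Any interval $[s,t]$ can be cut into at most $(1+1/\delta)\nu(\omega;[s,t])$ intervals with
$\omega\le\delta$. This proves (\ref{apriori2}). Now (\ref{apriori1}) follows from (\ref{small}) if
$\omega(s,t)\le\delta$, and from (\ref{apriori2}) and (\ref{nu}) otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
We may assume that $\gamma\le N+1$. By Remark~\ref{remarks} (2), Theorem~\ref{main} (3) applies with
$q=1$ and $\mu(r)=r^{\gamma-p}$. This $\mu$ satisfies (\ref{mu}). If $\omega(s,t)$ is bounded below by a fixed
positive constant, both estimates follow from (\ref{apriori2}) and (\ref{nu}). For small
$\omega=\omega(s,t)$, (\ref{cor1}) follows from (\ref{small}) and (\ref{local}).

Let $p\ge2$. By Remark~\ref{remarks} (2), we can use Lemma~\ref{solution-estimate} (1) with
$q=p/(\gamma-1)\ge1$. For small $\omega$ we have $w(s,t)\le1$, and we get
\[
|R_{s,t}|\le C\omega^\beta w(s,t)^{1/q}
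\le C\omega^\beta\bigl(\omega^{\beta(\gamma-1)}+\var{A(Z)}{1}{[s,t]}\bigr)\le C\omega^{2\beta}.
\]
The terms of $\Xi_{s,t}$ with $|\tau|\ge2$ are also bounded by $C\omega^{2\beta}$. This proves
(\ref{cor2}).
\end{proof}

\section{Non-existence of an adapted solution mapping}

For $1/3<\beta\le1/2$, Aida \cite[Proposition 4.4]{aida} selects a solution as a universally measurable
function of the geometric $\beta$-H\"older rough path. He leaves open whether the selection can also be
adapted, which means that its restriction to $[0,t]$ depends only on the restriction of $\X$ to
$[0,t]$. We show that this is impossible in general, even under the conditions (Lip) and (BV) of
\cite[Subsection 5.3]{aida}:
\begin{align}
\|A(x)-A(y)\|_{\infty,[0,t]}\le C\|x-y\|_{\infty,[0,t]},\quad
\var{A(x)}{1}{[s,t]}\le\max_{s\le u\le v\le t}|x_{u,v}|.\label{lipbv}
\end{align}
For smooth $\sigma$, these conditions give the assumptions of Corollary~\ref{cor}. By Gronwall's lemma they also
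give uniqueness for Lipschitz drivers. The example is modelled on Tsirelson's equation
\cite{tsirelson}, whose discontinuous coefficient has to be replaced by a Lipschitz one.

\begin{thm}\label{noadapted}
Let $0<\beta<1$, $T=1$ and $n=d=2$. There are a smooth bounded $\sigma$ with bounded derivatives, a
real-valued functional $A$ satisfying $(\ref{lipbv})$, and a random geometric $\beta$-H\"older rough path
$\X$, such that no process adapted to the completed filtration of $\X$ solves $(\ref{rde})$ almost surely.
In particular, this equation has no universally measurable adapted solution mapping.
\end{thm}

\begin{proof}
Choose $\max\{\beta,1/2\}<\alpha<1$ and an integer $m>1/(1-\alpha)$. For $k\ge1$, put
\[
I_k=[2^{-k},2^{1-k}],\quad\lambda_k=2\pi\,2^{mk},\quad a_k=2^{-k}\lambda_k^{-1},\quad
r_k=2^{-2k-1}\lambda_k^{-\alpha}.
\]
Let $\ep_k$ be independent symmetric random signs. Define $W_0=0$ and
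\[
W_t=\ep_k\lambda_k^{-\alpha}\bigl(1-\cos\lambda_k(t-2^{-k})\bigr)\qquad(t\in I_k).
\]
This path vanishes at the endpoints of each $I_k$, and $|W_{s,t}|\le4|t-s|^\alpha$. Let $\X$ be the lift of
$X_t=(t,W_t)$ by Young integration. It is a geometric $\beta$-H\"older rough path, and it depends
continuously on the sequence $(\ep_k)$. Its filtration at time $2^{1-k}$ is generated by the $\ep_j$, $j\ge k$.

For a path $x=(x^1,x^2)$, put $h_k(x)=r_k^{-1}x^2_{2^{-k},2^{1-k}}$. Let $M^k_t(x)=0$ for $t\le2^{-k}$, and
otherwise let $M^k_t(x)$ be the maximum of $x^1_{2^{-k},u}$ over $u\in I_k\cap[0,t]$. With
$\phi(h)=\max\{-1,\min\{1,2h+1\}\}$, define
\[
A(x)_t=\sum_{k\ge1}a_k\,\phi\bigl(h_{k+1}(x)\bigr)\sin\bigl(\lambda_kM^k_t(x)\bigr).
\]
The $k$-th term vanishes up to time $2^{-k}$, and $h_{k+1}(x)$ is known at that time. Its Lipschitz constant for the
uniform norm is at most $4a_k/r_{k+1}+2a_k\lambda_k$. This is summable, because
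$a_k/r_{k+1}=C2^k\lambda_k^{\alpha-1}$. The variation of $M^k(x)$ on $[s,t]$ is at most the oscillation of $x$
there, and $\sum a_k\lambda_k=1$. Hence (\ref{lipbv}) holds. Also $|A(x)_t|\le1$. Let $\xi=0$, and let $\sigma$ be a
function of $\eta$ alone which equals $\mathrm{diag}(1,\eta)$ for $|\eta|\le1$.

Let $Z$ be a solution, and write $h_k=h_k(Z)$. Then $Z^1_t=t$. Hence, on $I_k$, only the $k$-th term of $A(Z)$
is nonzero, and it equals $a_k\phi(h_{k+1})\sin\lambda_k(t-2^{-k})$. Integrating it against $W$, we obtain
\begin{align}
h_k=\ep_k\phi(h_{k+1})\qquad(k\ge1).\label{recursion}
\end{align}
Suppose that $Z$ is adapted. Then $\ep_1,\dots,\ep_k$ are independent of $h_{k+1}$, so every $h_k$ has a
symmetric law. If $|h_k|<1$, then $-1<h_{k+1}<0$. Therefore
\[
\mathbb P(|h_k|<1)\le\tfrac12\,\mathbb P(|h_{k+1}|<1).
\]
By iteration, $|h_k|=1$ almost surely for all $k$. Since $\phi(\pm1)=\pm1$, (\ref{recursion}) gives
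$h_1=\ep_1\cdots\ep_kh_{k+1}$. Consequently,
\[
\mathbb E[h_1\mid\ep_1,\dots,\ep_k]=\ep_1\cdots\ep_k\,\mathbb E[h_{k+1}]=0.
\]
Letting $k\to\infty$, we get $h_1=0$ almost surely, a contradiction. A universally measurable adapted
solution mapping, evaluated at $\X$, would give such a process $Z$. This proves the last assertion.
\end{proof}

\section{Examples}

\subsection{Reflected rough differential equations}\label{reflected}

Let $\mathcal O$ be a domain in $\RR^n$, and let $B(y,r)$ denote an open ball. For $y\in\partial\mathcal O$, let $\mathcal N_{y,r}$ be the
set of unit vectors $\mathbf n$ with $B(y-r\mathbf n,r)\cap\mathcal O=\emptyset$, and let
$\mathcal N_y=\bigcup_{r>0}\mathcal N_{y,r}$. We assume Saisho's conditions.
\begin{enumerate}
\item[(A)] For some $r_0>0$, we have $\mathcal N_y=\mathcal N_{y,r_0}\ne\emptyset$ for all $y\in\partial\mathcal O$.
\item[(B)] There are $\delta,\delta'>0$ such that each $y\in\partial\mathcal O$ admits a unit vector $l$ with
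$(l,\mathbf n)\ge\delta'$ for all $\mathbf n\in\mathcal N_{y'}$ and $y'\in B(y,\delta)\cap\partial\mathcal O$.
\end{enumerate}
Let $x$ be a continuous path with $x_0\in\bar{\mathcal O}$. By \cite{saisho}, there is a unique continuous bounded
variation path $L(x)$, starting at $0$, such that $y=x+L(x)$ stays in $\bar{\mathcal O}$ and $L(x)$ moves only
when $y_t\in\partial\mathcal O$, in a direction belonging to $\mathcal N_{y_t}$. The mapping $L$ is adapted, and it is
continuous for the uniform norm. By \cite[Lemma 5.3]{aida}, for every $p\ge1$,
\begin{align}
\var{L(x)}{1}{[s,t]}\le C\bigl(1+\var{x}{p}{[s,t]}^p\bigr)\max_{s\le u\le v\le t}|x_{u,v}|.\label{skorohod}
\end{align}
As in \cite{aida}, we call $(Y,\Phi)=(Z+L(Z),L(Z))$ a solution of the reflected RDE
\begin{align}
Y_t=\xi+\int_0^tf(Y_s)\,d\X_s+\Phi_t,\qquad\xi\in\bar{\mathcal O},\label{rrde}
\end{align}
if $Z$ solves (\ref{rde}) with $A=L$ and $\sigma(z,\eta)=f(z+\eta)$.

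\begin{thm}
Let $p>1$, and let $\X$ be a branched $p$-rough path controlled by $\omega$. Assume {\rm(A)} and {\rm(B)}. Let
$f:\RR^n\to\mathcal L(\RR^d,\RR^n)$ satisfy {\rm(a)} and {\rm(b)} of Definition~$\ref{class}$ with a Dini modulus.
Then $(\ref{rrde})$ has a solution on $[0,T]$, and every solution satisfies
\[
\var{Y}{p}{[s,t]}+\var{\Phi}{1}{[s,t]}\le C\bigl(\omega(s,t)^\beta+\omega(s,t)\bigr).
\]
\end{thm}

\begin{proof}
We check (c) with $q=1$. Let $|\eta-\eta'|\le r^p\le1$. For $k=N-1$, (c) follows from (b). For $k\le N-2$, it
follows from the Lipschitz continuity of $D^kf$ and from $r\le\mu(r)/\mu(1)$. By (\ref{skorohod}), $L$ satisfies
(\ref{local}). Hence Theorem~\ref{main} (3) applies. The estimate follows from (\ref{small}) and (\ref{local})
when $\omega(s,t)$ is small, and from (\ref{apriori2}) otherwise.
\end{proof}

The perturbed equations and the perturbed reflected equations of \cite[Subsection 5.3]{aida} are reduced there
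to (\ref{rde}), with a functional satisfying (\ref{lipbv}) up to a constant. By Corollary~\ref{cor}, the reduced
equations are solvable for every $p>1$ as well.

\subsection{Monotone functionals}

Let $E=\RR^m$ and $\sigma\in\Lip_1^{p-1,\mu}$ with a Dini modulus $\mu$. Suppose that $A$ is adapted and continuous, and that each
coordinate of $A(x)_t$ is monotone in $t$. Then Assumption~\ref{ass} (3) is automatic, so local solutions exist.
By Remark~\ref{remarks} (3), maximal solutions are global if $|A(x)_t|\le C(1+\var{x}{p}{[0,t]})^{p'}$.

For example, let $A(x)_t=(\int_0^t|x_s|^a\,ds)^{1/a}$ with $1\le a<\infty$. Then
\[
\var{A(x)}{1}{[0,t]}\le\max\{1,T\}\bigl(|\xi|+\var{x}{p}{[0,t]}\bigr).
\]
So (\ref{growth}) holds with a linear function $G$ which does not depend on $a$. Global solutions exist, and
(\ref{osgood-estimate}) gives $\var{Z}{p}{[0,T]}\le C(1+\omega(0,T))$ uniformly in $a$. Truncated versions of this
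functional are treated in \cite[Subsection 5.4]{aida}, with estimates which are not uniform as $a\to\infty$.

\section{Sharpness of the assumptions}

In this section, $\omega$ is a multiple of $t-s$, and one-dimensional drivers carry their canonical lift.

\subsection{The Dini condition}

The first example below is a pair of lacunary series, as in Young \cite{young}. The second follows the idea of
Davie's examples of non-existence for $C^{p-1}$ coefficients when $p<3$ \cite{davie}.

\begin{pro}\label{sharp-dini}
Let $p>1$ and $T=1$, and let $\mu$ be a modulus which is not a Dini modulus.
\begin{enumerate}
\item[$(1)$] Let $A(x)_t=t$. There are $\sigma\in\Lip_1^{p-1,\mu}$ and a geometric $p$-rough path for which
$(\ref{rde})$ has no solution on any interval $[0,S]$ with $S>0$.
\item[$(2)$] If $p$ is not an integer and $r^{p-N-1}\mu(r)$ is nonincreasing, the same holds with $A\equiv0$ and a
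weakly geometric $p$-rough path.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Put $b_k=\mu(2^{-k\beta})$ and $c_k=2^{k\beta}b_k$. Then $b_k$ is nonincreasing, $c_k$ is nondecreasing and
$\sum b_k=\infty$. Let $\Lambda=\{k\ge1\mid b_k\ge2^{-\beta/2}b_{k-1}\}$. Along the complement of $\Lambda$, $b_k$
decreases geometrically, so $\sum_{k\in\Lambda}b_k=\infty$. Along $\Lambda$, $c_k$ increases geometrically. Define
\[
g(t)=\sum_{k\in\Lambda}b_k2^{-k(1-\beta)}\sin(2\pi2^kt),\qquad
X_t=-\sum_{k\ge1}2^{-k\beta}\cos(2\pi2^kt).
\]
The path $X$ is $\beta$-H\"older continuous. For $2^{-l-1}<h\le2^{-l}\le1$, splitting the series at $k=l$ gives
\begin{align}
|g(t+h)-g(t)|\le C\bigl(hc_l+b_l2^{-l(1-\beta)}\bigr)\le Ch^{1-\beta}\mu(h^\beta).\label{g}
\end{align}
So $\sigma(z,\eta)=g(\eta)$ belongs to $\Lip_1^{p-1,\mu}$, and $\Xi_{u,v}=g(u)X_{u,v}$ along any path.

If there were a solution on $[0,2^{-m}]$, $m\ge1$, the sums $\sum g(u)X_{u,v}$ over its partitions of step
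$2^{-J}$ would converge as $J\to\infty$. The terms of $g$ and of $X$ with $k<m$ are smooth, so their contribution stays
bounded (for those of $g$, sum by parts). Put $\theta_k=2\pi2^{k-J}$. On the grid, the $k$-th term of $g$ vanishes if
$k\ge J-1$, and the $l$-th term of $X$ is constant if $l\ge J$. For $m\le k\le J-2$ and $m\le l\le J-1$, orthogonality gives
\[
\sum_{i=0}^{2^{J-m}-1}\sin(i\theta_k)\bigl\{\cos(i\theta_l)-\cos((i+1)\theta_l)\bigr\}
=\delta_{kl}\,2^{J-m-1}\sin\theta_k.
\]
Here $\sin\theta_k\ge4\cdot2^{k-J}$. Hence the sum is at least
$2^{1-m}\sum_{k\in\Lambda,\,m\le k\le J-2}b_k-O(1)$, which tends to infinity.

\noindent
(2) By Assouad's theorem \cite{assouad}, there is a path $y:[0,1]\to\RR^\ell$, for some $\ell$, with
$C^{-1}|t-s|^\beta\le|y_{s,t}|\le C|t-s|^\beta$. Define $f(y_t)=g(t)$. By (\ref{g}),
\[
|f(y_t)-f(y_s)|\le C|y_{s,t}|^{N-1}\chi(|y_{s,t}|),\qquad\chi(r)=r^{p-N}\mu(r).
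\]
The function $\chi$ is nondecreasing, and $\chi(r)/r$ is nonincreasing. By Whitney's extension theorem for such moduli
\cite[Chapter VI]{stein}, $f$ extends to $\RR^\ell$ so that (a) and (b) hold and $D^kf$ vanishes on $y([0,1])$ for
$1\le k\le N-1$. Since $p$ is not an integer, the $\beta$-H\"older path $(y,X)$ has a weakly geometric
$\beta$-H\"older lift \cite{lv}.

On $\RR^\ell\times\RR$, take $\sigma(z,z')=\mathrm{diag}(I_\ell,f(z))$ and $\xi=(y_0,0)$. The first $\ell$ coordinates of
any solution equal $y$. Along it, $\sigma_\tau$ vanishes for $|\tau|\ge2$. So the last coordinate of $\Xi_{u,v}$ is
$g(u)X_{u,v}$, and we conclude as in (1).
\end{proof}

\begin{rem}
With $b_k=1$ for all $k$, the function $g$ is $1/p'$-H\"older continuous and the Riemann sums still diverge. Taking
$A(x)=g$, and $\sigma(z,\eta)=\eta$ on the range of $g$, we see that the restriction $q<p'$ is needed even for smooth $\sigma$. We have not proved the
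analogue of Proposition~\ref{sharp-dini} (2) for integer $p$.
\end{rem}

\subsection{The test for global existence}

\begin{pro}
Let $p>1$ and $1\le q<p'$. Let $G(r)\ge r$ be nondecreasing, and suppose that $(\ref{osgood})$ fails. Then there are $T$, a
$\beta$-H\"older path $X$ in $\RR$, a smooth bounded $\sigma$ with bounded derivatives, and $A$ satisfying
Assumption~$\ref{ass}$ and $(\ref{growth})$, such that $(\ref{rde})$ has a unique solution on $[0,T)$ and this solution is
unbounded.
\end{pro}

\begin{proof}
Put $G_j=G(2^{j-1})$ for $j\ge1$. Then $\sum2^{jp}G_j^{1-p}<\infty$. Let $v_j=\inf_{i\ge j}2^{j-i}G_i$. We have
$\sum_{j\le i}v_j\le2G_i$ and
\[
\sum_j2^{jp}v_j^{1-p}\le\sum_j\sum_{i\ge j}2^{j}2^{i(p-1)}G_i^{1-p}\le2\sum_i2^{ip}G_i^{1-p}<\infty.
\]
In particular, $v_j\to\infty$. Choose $j_0\ge2$ such that $k_j:=\lfloor v_j/16\rfloor\ge1$ for $j\ge j_0$. Put
$a_j=2^j/(\pi k_j)$ and $\ell_j=k_ja_j^p$, so that $\sum\ell_j<\infty$. Let $t_{j_0}=1$, $t_{j+1}=t_j+\ell_j$ and $T=\lim t_j$.

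Let $\theta_j(t)=2\pi k_j(t-t_j)/\ell_j$, and let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=0$ on $[0,1/2]$ and
$\chi=1$ on $[1,\infty)$. On $[0,1]$, set $X_t=2^{j_0}t$ and $A(x)_t=0$. On $[t_j,t_{j+1}]$, set
\[
X_t=2^{j_0}+a_j(1-\cos\theta_j(t)),\qquad A(x)_t=\chi(2^{-j}|x_{t_j}|)\sin\theta_j(t).
\]
Finally, put $X_T=2^{j_0}$, $A(x)_T=0$ and $\xi=0$. On $[t_j,t_{j+1}]$ we have
$|X_{s,t}|\le2\pi a_j\min\{1,|t-s|a_j^{-p}\}\le2\pi|t-s|^\beta$. Since $X$ has the same value at all $t_j$, it is
$\beta$-H\"older continuous on $[0,T]$.

On a bounded set of paths, only finitely many of the factors $\chi(2^{-j}|x_{t_j}|)$ can be nonzero. So $A$ satisfies
Assumption~\ref{ass}. Given $x$ and $t$, let $i$ be the last index with $t_i\le t$ whose factor is nonzero. If there is none,
(\ref{growth}) is trivial. Otherwise $\nu_p(x;[0,t])\ge|x_{t_i}|\ge2^{i-1}$, and
\[
\nu_q(A(x);[0,t])\le1+\var{A(x)}{1}{[0,t]}\le1+4\sum_{j_0\le j\le i}k_j\le1+G_i/2\le G_i.
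\]
Thus (\ref{growth}) holds.

Let $\sigma$ be a function of $\eta$ alone which equals $1+\eta$ for $|\eta|\le1$. The equation is solved explicitly, one interval after
another. We have $Z_{t_{j_0}}=2^{j_0}$. If $Z_{t_j}=2^j$, then
\[
Z_{t_j,t_{j+1}}=\int_{t_j}^{t_{j+1}}(1+\sin\theta_j)\,dX=\pi k_ja_j=2^j.
\]
Hence $Z_{t_j}=2^j$ for all $j\ge j_0$.
\end{proof}

\subsection{The a priori estimate}\label{sharp-apriori}

The terms $\omega^\beta$ and $\omega^{2\beta}$ in (\ref{cor1}) and (\ref{cor2}) are the sizes of the first two levels of
$\X$. We show that the term $\omega$ is also needed, for every $p>1$.

Consider (\ref{rrde}) in the strip $\mathcal O=(0,1)\times\RR$, with $d=1$, $\xi=0$, and a smooth $f$ such that
$f(y)=(1,y^1)$ on $\bar{\mathcal O}$. Let $X_t=\mathrm{dist}(t,4\mathbb Z)$. Its lift is controlled by
$\omega(s,t)=2^p(t-s)$ on the whole half-line. The coordinate $Y^1$ has period $4$. On the four unit intervals of $[0,4]$ it
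equals $t$, $1$, $3-t$ and $0$, so $\int_0^4Y^1\,dX=1$. Hence, for $T=4k$,
\[
X_{0,T}=0,\qquad Z_{0,T}=(0,k),\qquad\var{A(Z)}{1}{[0,T]}=2k,\qquad\omega(0,T)=2^{p+2}k.
\]
Each quantity on the left of (\ref{cor1}) and (\ref{cor2}) is therefore at least a fixed multiple of $\omega(0,T)$. So the
term $\omega$ cannot be replaced by $o(\omega)$ in either estimate.

\end{document}
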